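\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Kve}{K_\varepsilon}
\newcommand{\fve}{\mathcal{F}_\varepsilon}
\newcommand{\rhove}{\rho^{\varepsilon}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\title{Birth-death dynamics for sampling:\\ A short proof of global convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu, Slep\v{c}ev and Wang proved that the birth-death dynamics contracts the
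Kullback-Leibler divergence to its target at a rate independent of the potential,
provided the initial density is at least a constant multiple of the target. We give a
short proof of their theorem. The solution moves along an exponential family, its entropy
is an integral of variances along that family, and these variances are comparable because
the densities are. The argument multiplies their contraction rate by at least nine and
reaches the optimal asymptotic rate $2$. The same comparison proves their theorem on the
$\chi^2$ divergence. We also obtain their small-bandwidth limit of the kernelized dynamics
from a direct Gronwall estimate.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} birth-death dynamics; spherical Hellinger gradient
flow; relative entropy; exponential family.

\section{Introduction}

Suppose that one wishes to sample a Gibbs measure $\pi\propto e^{-V}$ on $\R^d$. If $V$
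has several deep wells, Langevin dynamics is slow, since it must carry mass over the
barriers between them. The birth-death dynamics of Lu, Lu and Nolen \cite{LLN},
\begin{equation}\label{BD}\tag{BD}
 \partial_t\rho_t=-\rho_t\Big(\log\frac{\rho_t}{\pi}-\KL(\rho_t|\pi)\Big),
 \qquad \KL(\rho|\pi)=\int\rho\log\frac{\rho}{\pi}\ud x,
\end{equation}
removes mass where there is too much and creates it where there is too little. It is the
gradient flow of the relative entropy in the spherical Hellinger (Fisher-Rao) metric.

\smallskip

The main convergence theorem of Lu, Slep\v{c}ev and Wang \cite[Theorem 2.4]{LSW},
recalled below as Theorem \ref{thm:old}, shows that the barriers do not slow \eqref{BD}
down. It assumes only that $\rho_0$ has finite relative entropy and that
$\rho_0\ge e^{-M}\pi$. It has two parts: a bound of order $e^{-t}$, and a contraction
estimate valid from time zero. Most of the work lies in the second part, which requires
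bounding the entropy by the variance of $\log(\rho/\pi)$. In \cite{LSW} the entropy is
first bounded by the second moment of $\log(\rho/\pi)$, through a monotonicity analysis
of an auxiliary function. The second moment is then bounded by the variance, through a
case distinction on the level sets of $\rho/\pi$.

\smallskip

We replace both steps by one elementary fact. If $\mu\le C\nu$ are probability measures
and $g\in L^2(\nu)$, then, because the mean minimizes the mean square deviation,
\begin{equation}\label{eq:var}
 \Var_\mu(g)\le\int\Big(g-\int g\ud\nu\Big)^2\ud\mu\le C\Var_\nu(g).
\end{equation}
We apply this to the solution at two different times.

\subsection{Contributions}
\begin{itemize}
\item We prove both parts of \cite[Theorem 2.4]{LSW} under the same hypotheses and with
better constants; see Theorem \ref{thm:main}. This is our main result. Its proof uses only
\eqref{eq:var} and the solution formula, which we derive in Lemma \ref{lem:sol}.
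\item We give short proofs of two further results of \cite{LSW}: the convergence of the
$\chi^2$ flow (Theorem \ref{thm:chi}) and the convergence of the kernelized dynamics on
the torus (Theorem \ref{thm:ker}). The main result does not depend on them.
\end{itemize}

\subsection{Related works}
Before \cite{LSW}, exponential convergence was known under the additional assumption
$\KL(\rho_0|\pi)\le1$ \cite{LLN}, or with an additional upper bound on $\rho_0/\pi$
\cite{LMS}. The proof of the contraction estimate in \cite{LSW} adapts arguments of
Kondratyev and Vorotnikov \cite{KV}, and we know of no other proof of it. Some condition
on the density is needed, since the entropy is not bounded by a universal multiple of its
dissipation \cite{CCHHW,MZ}.

\smallskip

Bounds of order $e^{-t}$ are better understood. Chen et al.\ \cite{CHHRS} allow
$\log(\rho_0/\pi)$ to grow quadratically. Carrillo et al.\ \cite{CCHHW} prove a functional
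inequality by which $\KL(\rho_t|\pi)+\KL(\pi|\rho_t)$ decays at rate $1$ along
sufficiently regular solutions; see also \cite{CP}. Since $\KL(\pi|\rho_0)\le M$, this
already yields our first estimate \eqref{eq:new1} for such solutions, and we claim no
novelty for that estimate. It does not yield contraction of $\KL(\rho_t|\pi)$ itself.

\smallskip

The ingredients of our proof are known. The solution formula is in \cite{LSW}.
Domingo-Enrich and Pooladian \cite{DP} wrote the entropy along the flow in terms of a
cumulant generating function, and expanded it to find the large-time behavior $e^{-2t}$.
Writing entropy as an integral of tilted variances is the basis of Maurer's approach to
concentration \cite{Maurer}, where such variances are also estimated for functions bounded
on one side. Inequality \eqref{eq:var} is the variance form of the Holley--Stroock
perturbation argument \cite{HS}. Barron and Sheu \cite[Lemma 1]{BS} bound the entropy by
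the variance of the log-ratio when that log-ratio is bounded on both sides. Our
contribution is the observation that a lower bound alone makes the solution at each time
dominate all later ones up to a constant, and that this gives the theorem.

\section{Birth-death dynamics driven by relative entropy}\label{sec:kl}

Let $\pi$ be a probability density on $\R^d$ and let $\Omega=\{\pi>0\}$. We identify
densities with the measures they define, and take all integrals over $\Omega$.

\begin{assumption}\label{ass}
The initial condition $\rho_0$ is a probability density on $\Omega$ with
$\KL(\rho_0|\pi)<\infty$, and $f:=\log(\rho_0/\pi)\ge-M$ for some $M>0$.
\end{assumption}

Taking $M>0$ loses nothing, as $M<0$ is impossible and $M=0$ forces $\rho_0=\pi$. A
\emph{solution} of \eqref{BD} is a curve of probability densities in
$C^1([0,\infty);L^1(\Omega))$ that satisfies the equation and has locally bounded entropy.
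This includes the solutions considered in \cite{LSW}, whose entropy is nonincreasing.
For $0\le s\le1$, set
\[
 \Lambda(s)=\log\int e^{sf}\ud\pi,\qquad \mu_s=e^{sf-\Lambda(s)}\pi ,
\]
so that $\mu_0=\pi$ and $\mu_1=\rho_0$. The following lemma collects the standard facts
about this family.

\begin{lemma}\label{lem:sol}
Under Assumption \ref{ass}, we have $\Lambda\in C^1([0,1])\cap C^2([0,1))$, with
\begin{equation}\label{eq:Lambda}
 -Ms\le\Lambda(s)\le0,\qquad \Lambda'(s)=\int f\ud\mu_s,\qquad
 \Lambda''(s)=\Var_{\mu_s}(f).
\end{equation}
The unique solution of \eqref{BD} starting from $\rho_0$ is $\rho_t=\mu_{e^{-t}}$.
\end{lemma}

\begin{proof}
The bounds on $\Lambda$ follow from $f\ge-M$ and Jensen's inequality. We may
differentiate under the integral, since $|f|e^{sf}\le|f|(1+e^f)\in L^1(\pi)$ for $s\le1$,
and $f^2e^{sf}\le C(1+e^f)$ for $s$ bounded away from $1$. The first domination also shows
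that $s\mapsto\mu_s$ is $C^1$ in $L^1$, with
$s\,\partial_s\mu_s=\mu_s\big(\log(\mu_s/\pi)-\KL(\mu_s|\pi)\big)$. Thus $\mu_{e^{-t}}$
is a solution.

Conversely, let $\rho_t$ be a solution. By Fubini's theorem, we can choose the densities
so that, for a.e.\ $x$, the function $t\mapsto\rho_t(x)$ is locally absolutely continuous
and solves \eqref{BD}. While it is positive, the equation is linear in $\log(\rho_t/\pi)$
and gives
\[
 \log\frac{\rho_t(x)}{\pi(x)}=e^{-t}f(x)+\int_0^te^{\tau-t}\KL(\rho_\tau|\pi)\ud\tau .
\]
The right side is locally bounded in $t$, so $\rho_t(x)$ never reaches zero. The last
term does not depend on $x$, so normalization gives $\rho_t=\mu_{e^{-t}}$.
\end{proof}

Here is the result that we set out to prove.

\begin{theorem}[{\cite[Theorem 2.4]{LSW}}]\label{thm:old}
Under Assumption \ref{ass}, the solution of \eqref{BD} satisfies, for all $t>0$,
\begin{equation}\label{eq:old1}
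 \KL(\rho_t|\pi)\le Me^{-t}+e^{-t+Me^{-t}}\KL(\rho_0|\pi)
\end{equation}
and
\begin{equation}\label{eq:old2}
 \KL(\rho_t|\pi)\le\exp\Big(-\int_0^t\lambda(\tau)\ud\tau\Big)\KL(\rho_0|\pi),\qquad
 \lambda(t)=\frac{M^2e^{-2t}}{9e^{Me^{-t}}\big(e^{Me^{-t}}-Me^{-t}-1\big)}.
\end{equation}
\end{theorem}

We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the solution of \eqref{BD} satisfies, for all $t\ge0$,
\begin{equation}\label{eq:new1}
 \KL(\rho_t|\pi)\le e^{-t}\big(M+\KL(\rho_0|\pi)\big)
\end{equation}
and
\begin{equation}\label{eq:new2}
 \KL(\rho_t|\pi)\le\exp\Big(-2\int_0^te^{-Me^{-\tau}}\ud\tau\Big)\KL(\rho_0|\pi).
\end{equation}
\end{theorem}

Clearly \eqref{eq:new1} implies \eqref{eq:old1}. Since $e^m-m-1\ge m^2/2$ for $m\ge0$, we
have $9\lambda(t)\le2e^{-Me^{-t}}$. Hence \eqref{eq:new2} implies \eqref{eq:old2}, even
with $9\lambda$ in place of $\lambda$.

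\begin{proof}
Let $h(s)=\KL(\mu_s|\pi)=s\Lambda'(s)-\Lambda(s)$. Then $\KL(\rho_t|\pi)=h(e^{-t})$,
$h(0)=0$, and $h'(s)=s\Lambda''(s)$ for $s<1$.

By \eqref{eq:Lambda}, $\Lambda'$ is nondecreasing and $-\Lambda(s)\le Ms$. Thus
$h(s)\le s\Lambda'(1)+Ms$, which is \eqref{eq:new1} because
$\Lambda'(1)=\KL(\rho_0|\pi)$.

For $0\le u\le s<1$, the bounds $f\ge-M$, $\Lambda(s)\le0$ and $\Lambda(u)\ge-Mu$ give
\[
 \frac{\mu_u}{\mu_s}=e^{-(s-u)f+\Lambda(s)-\Lambda(u)}\le e^{M(s-u)+Mu}=e^{Ms}.
\]
By \eqref{eq:var}, $\Lambda''(u)\le e^{Ms}\Lambda''(s)$. Therefore
\begin{equation}\label{eq:key}
 h(s)=\int_0^su\,\Lambda''(u)\ud u\le\frac{s^2}{2}\,e^{Ms}\Lambda''(s)
 =\frac{e^{Ms}}{2}\,s\,h'(s).
\end{equation}
With $s=e^{-t}$, this reads
$\frac{\mathrm d}{\mathrm dt}\KL(\rho_t|\pi)\le-2e^{-Me^{-t}}\KL(\rho_t|\pi)$ for $t>0$.
Since $h$ is continuous at $s=1$, Gronwall's inequality gives \eqref{eq:new2}.
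\end{proof}

\begin{remark}
We have
$\int_0^\infty(1-e^{-Me^{-\tau}})\ud\tau\le\int_0^\infty\min\{1,Me^{-\tau}\}\ud\tau
\le1+\log\max\{1,M\}$. Hence \eqref{eq:new2} yields
\begin{equation}\label{eq:clean}
 \KL(\rho_t|\pi)\le e^2\max\{1,M\}^2\,e^{-2t}\KL(\rho_0|\pi)\qquad\text{for all }t\ge0.
\end{equation}
\end{remark}

The next example shows that \eqref{eq:clean} is optimal up to a universal constant.

\begin{example}
The identity in \eqref{eq:key} gives $e^{2t}\KL(\rho_t|\pi)\to\frac12\Var_\pi(f)$ as
$t\to\infty$, in agreement with \cite{DP}. So the exponent $2$ cannot be improved. Now let
$\rho_0/\pi$ equal $e^{-M}$ on a set of $\pi$-measure $p$, and be constant on the
complement. As $p\to0$,
\[
 \Var_\pi(f)\sim pM^2,\qquad \KL(\rho_0|\pi)\sim p\big(1-(1+M)e^{-M}\big)\le p .
\]
Thus the prefactor in \eqref{eq:clean} cannot be smaller than $M^2/2$. It cannot be
smaller than $1$ either, as $t=0$ shows.
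\end{example}

\section{Birth-death dynamics driven by chi-squared divergence}\label{sec:chi}

We next consider the flow
\begin{equation}\label{BD2}\tag{BD2}
 \partial_t\rho_t=-\rho_t\big(r_t-a(t)\big),\qquad r_t=\frac{\rho_t}{\pi},\qquad
 a(t)=\int r_t^2\ud\pi=1+\chi^2(\rho_t|\pi),
\end{equation}
which arises from the ensemble sampler of \cite{LWZ}. Put $b(t)=(e^M-1)e^{-t}$. By
\cite[Theorem 3.1]{LSW}, the $\chi^2$ divergence contracts at the rate
$2/\big((9+8b)(1+b)\big)$. Inequality \eqref{eq:var} proves this without the factor
$9+8b$.

\begin{theorem}\label{thm:chi}
Let $\rho\in C^1([0,\infty);L^1(\Omega))$ be a curve of probability densities solving
\eqref{BD2}, with $\rho_0\ge e^{-M}\pi$. Then, for all $t\ge0$,
\[
 \chi^2(\rho_t|\pi)\le\exp\Big(-\int_0^t\frac{2\ud\tau}{1+b(\tau)}\Big)\chi^2(\rho_0|\pi)
 =\frac{\chi^2(\rho_0|\pi)}{\big(1+e^{-M}(e^t-1)\big)^2}.
\]
\end{theorem}

\begin{proof}
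We first check regularity. Testing \eqref{BD2} with $e^{-r_t}$ gives
\[
 a(t)\int r_te^{-r_t}\ud\pi=\int e^{-r_t}\partial_t\rho_t\ud x+\int r_t^2e^{-r_t}\ud\pi .
\]
The three integrals are continuous in $t$ and the first is positive, so $a$ is
continuous. As in Lemma \ref{lem:sol}, the equation can be read pointwise in $x$. It keeps
$r_t$ positive, and $\partial_t(1/r_t)=1-a/r_t$. Solving this linear equation and using
$a\ge1$, we find
\[
 \int_0^t\exp\Big(-\int_\tau^ta\Big)\ud\tau\le\frac1{r_t}\le e^{M-t}+1-e^{-t}=1+b(t).
\]
By the left inequality, $r_t$ is bounded, locally uniformly in $t>0$, so we may
differentiate $a$ under the integral. By the right inequality, $\pi\le(1+b)\rho_t$, so
\eqref{eq:var} applies. For $t>0$ we obtain
\[
 \frac{\mathrm d}{\mathrm dt}\chi^2(\rho_t|\pi)=-2\Var_{\rho_t}(r_t)
 \le-\frac{2\Var_\pi(r_t)}{1+b(t)}=-\frac{2\chi^2(\rho_t|\pi)}{1+b(t)} ,
\]
and Gronwall's inequality finishes the proof.
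\end{proof}

\section{Kernelized dynamics and its small-bandwidth limit}\label{sec:ker}

Let $K\ge0$ be even and supported in the unit ball, with $\int K=1$, and put
$\Kve=\varepsilon^{-d}K(\cdot/\varepsilon)$. On the torus $\T^d$, consider the regularized
energy $\fve(\rho)=\int\rho\log(\Kve*\rho/\pi)$ and its gradient flow
\begin{equation}\label{BDe}\tag{$\mathrm{BD}_\varepsilon$}
 \partial_t\rhove_t=-\rhove_t\Big[\log\frac{\Kve*\rhove_t}{\pi}
 +\Kve*\frac{\rhove_t}{\Kve*\rhove_t}-\fve(\rhove_t)-1\Big],\qquad \rhove_0=\rho_0 .
\end{equation}
Theorems 4.8 and 4.16 of \cite{LSW} show that its existence time tends to infinity as
$\varepsilon\to0$, and that it converges to \eqref{BD} in the spherical Hellinger distance
$d_{SH}(\rho,\sigma)=2\arccos\int\sqrt{\rho\sigma}$. The proof there uses gradient bounds
on $\rhove$, geodesic semiconvexity and $\Gamma$-convergence of gradient flows. A direct
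comparison with $\rho_t$ needs only the regularity of $\rho_t$, which is explicit because
Lemma \ref{lem:sol} holds verbatim on $\T^d$.

\begin{theorem}\label{thm:ker}
Let $\pi$ and $\rho_0$ be positive probability densities on $\T^d$ whose logarithms are
$L$-Lipschitz, and let $0<L\varepsilon<1$. Then \eqref{BDe} has a solution up to time
$T_\varepsilon=\frac15\log\frac1{L\varepsilon}$, unique among solutions bounded above and
below by positive constants, and
\[
 \|\log(\rhove_t/\rho_t)\|_{L^\infty}\le L\varepsilon\,e^{5t}
 \qquad\text{for }0\le t\le T_\varepsilon .
\]
As $\varepsilon\to0$, we have $d_{SH}(\rhove_t,\rho_t)\to0$ and
$\fve(\rhove_t)\to\KL(\rho_t|\pi)$, uniformly on bounded time intervals.
\end{theorem}

\begin{proof}
In the unknown $\log\rhove_t$, equation \eqref{BDe} is an ODE in $L^\infty(\T^d)$ whose
right side is Lipschitz on bounded sets. It has a unique maximal solution, which can be
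continued as long as it stays bounded. Since $K$ is even, the mass $N=\int\rhove_t$ obeys
$N'=(N-1)\fve(\rhove_t)$, so $N\equiv1$. Define
\[
 u=\log\frac{\rhove_t}{\rho_t},\qquad v=\log\frac{\Kve*\rhove_t}{\rho_t},\qquad
 \eta(t)=\osc u+L\varepsilon ,
\]
where $\osc=\sup-\inf$ is taken in $x$. Both densities have unit mass, so
$\inf u\le0\le\sup u$. By Lemma \ref{lem:sol}, $\log\rho_t$ is a convex combination of
$\log\rho_0$ and $\log\pi$ plus a constant, so it is $L$-Lipschitz. Writing
$\rhove_t=e^u\rho_t$ inside the convolution, we get
\[
 \inf u-L\varepsilon\le v\le\sup u+L\varepsilon .
\]
Hence $|u|$, $|v|$ and $|u-v|$ are all at most $\eta$. Subtracting the equations for
$\log\rhove_t$ and $\log\rho_t$ gives
\[
 \partial_tu=-v-\Kve*e^{u-v}+c(t),
\]
with $c(t)$ independent of $x$. While $\eta\le1$, we therefore have
$\osc\partial_tu\le2\eta+2\sinh\eta\le5\eta$, and so
$\eta(t)\le L\varepsilon+5\int_0^t\eta$. Gronwall's inequality gives
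$\eta(t)\le L\varepsilon e^{5t}$. Thus the continuous function $\eta$ cannot reach $1$
before $T_\varepsilon$, and the solution and the estimate extend to $[0,T_\varepsilon]$.

The two limits follow from $|u|,|v|\le\eta$, the bound $|\log(\rho_t/\pi)|\le\osc f$, and
the identities
\[
 \int\sqrt{\rhove_t\rho_t}=\int e^{u/2}\rho_t,\qquad
 \fve(\rhove_t)-\KL(\rho_t|\pi)=\int v\,\rhove_t+\int(e^u-1)\rho_t\log\frac{\rho_t}{\pi}.
 \qedhere
\]
\end{proof}

\end{document}
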